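\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal{D}^0}
\newcommand{\PP}{\mathcal{P}^0_-}
\newcommand{\PPP}{\mathcal{P}^0_+}
\newcommand{\La}{\Lambda}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}^\nu_{\mathrm{BDF}}}
\newcommand{\EN}{E^\nu_{\mathrm{BDF}}}
\newcommand{\aph}{\alpha_{\mathrm{ph}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ncc}[1]{\lVert #1\rVert_{\mathcal{C}}}
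\newcommand{\nhs}[1]{\lVert #1\rVert_{\mathfrak{S}_2}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}

\title{\textbf{Triviality and charge renormalisation in the continuum limit of a mean-field approximation of QED}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what becomes of the Bogoliubov-Dirac-Fock model, the Hartree-Fock approximation of no-photon quantum electrodynamics, when the ultraviolet cut-off $\La$ is removed. The exchange term is kept, and the bare coupling $\alpha$ and the bare mass may depend on $\La$ in any way. We prove that every continuum limit is free: all binding energies and all mean fields vanish on the scale of the physical mass. This includes limits taken at the critical coupling, where the energy is no longer uniformly coercive. Below the critical coupling we also identify the limit in the presence of nuclei of large charge. It is the linear Dirac theory in the field of a screened nucleus, and the renormalisation constant satisfies $Z_3^{-1}\simeq1+\log\big(1+\frac{2\alpha}{3\pi}\log\frac\La\mu\big)$, where $\mu^{-1}$ is the physical Compton length. Landau's formula is the first order of this law.
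\end{abstract}

\section{Introduction}

A relativistic electron of mass $m$ is described by the Dirac operator $D_0=-i\al\cdot\nabla+m\beta$ on $L^2(\RR,\mathbb{C}^4)$. The Hermitian matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ anticommute and square to one, and we set $\hbar$ and the bare speed of light equal to $1$. In Dirac's picture the vacuum is a sea of particles filling the negative spectrum of $D_0$.

The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} describes this sea, together with finitely many real particles, in the Hartree-Fock approximation of quantum electrodynamics (QED) without photons. It has three bare parameters: the coupling constant $\alpha$, the mass $m$ and an ultraviolet cut-off $\La$. For fixed $\La$ and $\alpha<4/\pi$, Hainzl, Lewin, S\'er\'e and Solovej have made it a well-defined variational theory \cite{HLS1,HLS2,HLSo,HLS3}.

The basic question of renormalisation is whether the cut-off can be removed. Can $\alpha$ and $m$ be chosen as functions of $\La$ so that, in the limit, electrons have a finite mass and still interact? For QED, Landau and Pomeranchuk \cite{LP} argued that they cannot. They relied on the formula
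\begin{equation}\label{landau}
Z_3^{-1}\simeq 1+\frac{2\alpha}{3\pi}\log\frac{\La}{m}
\end{equation}
for the factor $Z_3$ by which the vacuum screens a charge, and this formula is derived for small $\alpha$. Miransky \cite{Mir} later proposed that an interacting limit could exist at a critical value of $\alpha$, where the massless vacuum becomes unstable. Lattice simulations speak against this \cite{Goe}.

For the BDF model the following is known.
\begin{itemize}
\item Without the exchange term, \eqref{landau} is proved in \cite{HLS2,GLS1}, and the renormalised perturbation series is studied in \cite{GLS2}.
\item With the exchange term, Sok \cite{Sok} proved that the density of a ground state is integrable and obtained \eqref{landau} to first order. He assumes that $\alpha$ and $\alpha\log\La$ are small, and that the number of electrons and the Coulomb energy of the nuclei are $O(\log\La)$.
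\item The closest result on the limit $\La\to\infty$ is \cite[Theorem 2]{HLS2}: for fixed $m$ and fixed $\alpha<4/\pi$, the vacuum screens a fixed external density completely. That theorem does not treat real particles. It also uses the energy built on the bare operator $D_0$, whereas the Hartree-Fock vacuum is governed by a dressed operator $\D$ which diverges with $\La$ \cite{LS,HLSo}.
\end{itemize}

In this paper we answer the question for the full model. At small momenta $\D$ behaves like $c\,\al\cdot p+M\beta$. This defines a physical mass $M$, a physical speed of light $c$ and a Compton length $\mu^{-1}=c/M$. A \emph{continuum limit} is any sequence of bare parameters for which $\La/\mu\to\infty$.

Our first result (Theorem \ref{trivial}) is that every continuum limit is free. No assumption is made on $\alpha$ or $m$. In units of $M$, the energy of $N$ electrons tends to $N$, and the mean-field operator of every state of bounded energy tends to the free Dirac operator.

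Our second result (Theorem \ref{furry}) identifies what remains when the nuclear charge is increased so as to stay visible. If $\alpha$ stays below the critical value $\alpha_c$, which exceeds $4/\pi$, the model converges to the linear Dirac theory in an external field, known as the Furry picture \cite{Fu}. The strength of that field is given by
\begin{equation}\label{law}
\aph=\frac{Z_3\,\alpha}{c},\qquad Z_3^{-1}=1+\log c,\qquad c=1+\frac{2\alpha}{3\pi}\log\frac\La\mu+O(\alpha).
\end{equation}
Thus \eqref{landau} holds in this model only to first order in $\alpha\log\La$. For fixed $\alpha$, the constant $Z_3$ decays like $1/\log\log\La$.

The factor $\alpha/c$ tends to zero for a simple reason, the growth of $c$. This does not prove triviality, because the exchange term is not small at momenta of order $\La$. Near $\alpha_c$ it creates an electron-positron mode of almost zero energy, which could carry a force between electrons. We show that this mode is very stiff: it is expensive to make it vary in space (Proposition \ref{rigid}). The corresponding heuristic is classical for the Nambu-Jona-Lasinio model \cite{Eg}. Our proof combines a commutator estimate with a ground state representation of the kind used in \cite{FLS}.

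Two further ideas come from earlier work. To define the model for all $\alpha$ we use the Perron-Frobenius argument known for the BCS gap equation \cite{HS,DGHL}. The effect of a running velocity on the linear response was computed for two-dimensional massless electrons in \cite{HLSp}.

The paper is organised as follows. Section \ref{model} defines the model and states the results. Section \ref{vac} describes the vacuum. The exchange term is estimated in Section \ref{exch} and the linear response in Section \ref{lin}. The theorems are proved in Section \ref{proofs}, and two technical proofs are given in the appendices.

\begin{remark}[Fourier transform]
We use the unitary Fourier transform. The kernel of an operator $Q$ in Fourier space is written $\wh Q(p,q)$.
\end{remark}

\section{Description of the model and main results}\label{model}

\paragraph{The free vacuum}
Let $\alpha,\La>0$ and $m\ge0$. We write $\Omega$ for the ball $\{|p|\le\La\}$, $\hl$ for the space of spinors with Fourier support in $\Omega$, and $\Pi$ for the projector onto $\hl$. For a scalar, vector or matrix function $f$ on $\Omega$ we set
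\[
(Wf)(p):=\frac{\alpha}{4\pi^2}\int_\Omega\frac{f(q)}{|p-q|^2}\,dq .
\]
This is the operator $\alpha/(2|x|)$ seen in Fourier space. By Kato's inequality, $0\le W\le\frac{\pi\alpha}{4}|p|$.

With $\omega_p:=p/|p|$, the dressed Dirac operator of \cite{LS,HLSo} solves
\begin{equation}\label{gap}
\D(p)=g_1(|p|)\,\al\cdot\omega_p+g_0(|p|)\beta=\al\cdot p+m\beta+(W\s)(p),
\end{equation}
where $E:=|\D|=(g_0^2+g_1^2)^{1/2}$ and $\s:=\D/E$. We call a continuous solution with $g_0>0$ and $g_1\ge0$ a \emph{massive vacuum}. The following preliminary fact lets us work without restriction on $\alpha$.

\begin{pro}\label{vacuum}
If $m>0$ there is exactly one massive vacuum. Every massive vacuum satisfies $H:=E-W\ge0$ and minimises the Hartree-Fock energy per unit volume. The limit of $g_1(r)/r$ as $r\to0$ exists and lies in $[1,\infty)$.
\end{pro}

For $m>0$ and $\alpha<4/\pi$ this is the vacuum of \cite{HLSo}. For $m=0$, a massive vacuum describes a spontaneously generated mass, and our results apply to any that exists. From now on a massive vacuum is given, and $\mathcal{P}^0_\pm:=(1\pm\s)/2$.

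\paragraph{BDF energy}
A \emph{state} is an operator $Q=P-\PP\in\mathfrak{S}_2(\hl)$, where $P$ is an orthogonal projector. Its diagonal part is $Q^{\mathrm d}:=\PPP Q\PPP+\PP Q\PP$. The relation $P^2=P$ gives $Q^{\mathrm d}=\s Q^2$, so $Q^{\mathrm d}$ is trace-class.

For two projectors with compact difference we set
\[
\ind(P,P'):=\dim\ker(P-P'-1)-\dim\ker(P-P'+1).
\]
This index is additive and invariant under norm-continuous deformations \cite{ASS}. The charge of a state is $\Tr Q^{\mathrm d}=\ind(P,\PP)\in\mathbb{Z}$, see \cite[Lemma 2]{HLS1}.

Let $D(f,g):=4\pi\int|k|^{-2}\,\overline{\wh f}\,\wh g\,dk$, and let $\mathcal C$ be the Coulomb space, with norm $\ncc{f}^2=D(f,f)$. We write $\rho_Q(x):=\Tr_{\mathbb{C}^4}Q(x,x)$ and $R_Q(x,y):=Q(x,y)/|x-y|$. For a real external density $\nu\in\mathcal C$, the energy of a state is
\[
\EE(Q):=\Tr(\D Q^{\mathrm d})-\alpha D(\nu,\rho_Q)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy ,
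\]
and its mean-field operator is
\[
D_Q:=\D+B_Q,\qquad B_Q:=\alpha\,\Pi\Big((\rho_Q-\nu)*\tfrac1{|\cdot|}-R_Q\Big)\Pi .
\]
We write $\EN(N)$ for the infimum of $\EE$ over states of charge $N$. For $m>0$ and $\alpha<4/\pi$, mixed states give the same infimum \cite[Proposition 3]{HLS3}. We also set $\cG(Q):=\EE(Q)+\frac\alpha2\ncc{\nu}^2$, which will be seen to be non-negative.

\paragraph{Physical scales}
We define
\[
M:=g_0(0),\qquad c:=\lim_{r\to0}\frac{g_1(r)}{r},\qquad \mu:=\frac Mc,\qquad \LL:=\log\frac\La\mu .
\]
The number $c$ is the constant $Z^{-1}$ of Lieb and Siedentop \cite{LS}, who list $\alpha/c$ among the possible renormalised couplings. A continuum limit is a sequence of parameters $(\alpha,m,\La)$ and of massive vacua along which $\LL\to\infty$.

For $m=0$, equation \eqref{gap} also has the massless solution $g_0=0$, $g_1=E_0:=|p|+\omega_p\cdot(W\omega)(p)$. The critical coupling is
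\[
\alpha_c:=\sup\{\alpha:\ E_0-W\ge0\}.
\]
By scaling, it does not depend on $\La$. The next proposition locates the continuum limits.

\begin{pro}\label{where}
We have $4/\pi<\alpha_c<\infty$. In every continuum limit, $m/\La\to0$ and $\limsup\alpha\le\alpha_c$. Conversely, for fixed $\alpha<\alpha_c$, letting $m/\La\to0^+$ gives a continuum limit.
\end{pro}

By a diagonal argument, there are also continuum limits with $\alpha\to\alpha_c$.

\paragraph{Main Theorems}

\begin{theo}[Every continuum limit is free]\label{trivial}
There are universal constants $C$ and $\LL_0$ with the following property. Consider any $\alpha,\La>0$, $m\ge0$ and any massive vacuum with $\LL\ge\LL_0$. Put $\eps:=\sqrt{(\log\LL)/\LL}$.
\begin{enumerate}
\item We have $\big|c-1-\frac{2\alpha}{3\pi}\LL\big|\le C\alpha$ and $\frac\alpha c\le\frac{3\pi}{2(\LL-C)}$. For $|p|\le\La/\mu$,
\[
\Big|\frac{\D(\mu p)}{M}-(\al\cdot p+\beta)\Big|\le C\,\frac{|p|\log(e+|p|)}{\LL}.
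\]
\item For every $\nu\in\mathcal C$ and every state $Q$, we have in operator norm
\[
\big\lVert\,|\D|^{-1}(D_Q-\D)\big\rVert\le C\eps\Big(1+\sqrt{\cG(Q)/M}\Big).
\]
\item For every $\nu\in\mathcal C$ and every $N\in\mathbb Z$,
\[
|N|M\big(1-C\eps\sqrt{|N|}\big)-\frac\alpha2\ncc{\nu}^2\le\EN(N)\le|N|M .
\]
\end{enumerate}
In particular, let $\nu(x)=\mu^3\nu_0(\mu x)$ with $\nu_0\in\mathcal C$ fixed. Then $\EN(N)/M\to|N|$ in every continuum limit.
\end{theo}

\begin{remark}
A bare speed of light different from $1$ only rescales $\alpha$, $m$ and the unit of energy. Tuning it as a further parameter therefore does not avoid the conclusion. Non-relativistic limits such as that of \cite{Sok} are consistent with the theorem, since they magnify energies which are $o(M)$.
\end{remark}

\begin{remark}
The dynamics becomes free as well. Let $Q(t)$ be a continuous trajectory of states with $\cG(Q(t))=O(M)$, and let $U(t)$ be the propagator of $D_{Q(t)}$. Part 2 and Duhamel's formula give $M\lVert E^{-1}(e^{it\D}U(t)-1)\rVert=O(\eps M|t|)$.
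\end{remark}

We now let the external charge grow. Let $\nu_0$ be a real Schwartz function, and put
\[
V_0:=\nu_0*\tfrac1{|\cdot|},\qquad D_*:=-i\al\cdot\nabla+\beta .
\]
For $\lambda\in(-1,1)$ and $N\in\mathbb Z$ we define
\[
n(\lambda):=\ind\big(\chi_{(-\infty,\lambda]}(D_*-V_0),\chi_{(-\infty,0)}(D_*)\big),\qquad
\lambda_N:=\inf\{\lambda\in(-1,1):n(\lambda)\ge N\},
\]
with $\inf\emptyset=1$. The $\lambda_N$ are the levels of $D_*-V_0$ in the gap, counted from the Dirac sea and completed by $\pm1$. If $\lVert V_0\rVert_\infty<1$, then $\lambda_N$ is the $N$-th positive eigenvalue whenever that eigenvalue exists.

\begin{theo}[Charge renormalisation in the continuum limit]\label{furry}
Let $\alpha_0<\alpha_c$ and consider a continuum limit with $\alpha\le\alpha_0$. Set
\[
Z_3:=\frac1{1+\log c},\qquad\aph:=\frac{Z_3\,\alpha}{c},\qquad\nu(x):=\frac{\mu^3\nu_0(\mu x)}{\aph}.
\]
Then the following holds for every $N\in\mathbb Z$.
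\begin{enumerate}
\item If $Q$ has charge $N$ and $\EE(Q)\le\EN(N)+O(M)$, then
\[
\ncc{\rho_Q-\nu+Z_3\nu}=o\big(Z_3\ncc{\nu}\big)\quad\text{and}\quad
\big\lVert\,|\D|^{-1}\big(D_Q-\D+M\,\Pi V_0(\mu\,\cdot)\Pi\big)\big\rVert\to0 .
\]
\item We have $\big(\EN(N)-\EN(N-1)\big)/M\to\lambda_N$.
\end{enumerate}
\end{theo}

\begin{remark}
No smallness of $V_0$ or of $\alpha\log\La$ is required, so the field may be strong enough to create pairs. For fixed $\alpha<\alpha_c$ we get $\aph\sim3\pi/(2\LL\log\LL)$, independently of $\alpha$. Unlike Theorem \ref{trivial}, Theorem \ref{furry} is not proved for $\alpha\to\alpha_c$. Neither theorem requires the existence of minimisers.
\end{remark}

\paragraph{Notations}
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constants are universal, except in Sections \ref{lin} and \ref{pf2} and Appendix \ref{appB}, where they may depend on $\alpha_0$, $\nu_0$ and $N$. We put $\jp p:=\max(1,|p|)$ and identify radial functions with functions of $r=|p|$. Matrices carry the Hilbert-Schmidt norm.

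We use the Kato-Seiler-Simon inequality \cite{Sim} in the form $\lVert f(-i\nabla)g(x)\rVert\lesssim\lVert f\rVert_6\lVert g\rVert_6$. With Sobolev's inequality it gives
\begin{equation}\label{kss}
\big\lVert f(-i\nabla)\,(\rho*\tfrac1{|\cdot|})\big\rVert\lesssim\lVert f\rVert_6\ncc{\rho}.
\end{equation}

\section{Description of the vacuum}\label{vac}

\subsection{Positivity}

\begin{proof}[Proof of Proposition \ref{vacuum}]
Put $u:=g_0/E=\cos\theta$ and $w:=g_1/E=\sin\theta$. After integration over the angles \cite{LS}, equation \eqref{gap} reads $g_0=m+Wu$ and $g_1=r+W_1w$, where
\[
Wu(r)=\frac\alpha{2\pi}\int_0^\La K_0\Big(\frac qr\Big)u(q)\,dq,\qquad W_1w(r):=\frac\alpha{2\pi}\int_0^\La K_1\Big(\frac qr\Big)w(q)\,dq,
\]
\[
K_0(x):=x\log\Big|\frac{1+x}{1-x}\Big|,\qquad K_1(x):=\frac{1+x^2}2\log\Big|\frac{1+x}{1-x}\Big|-x .
\]
We have $0\le K_1\le K_0$ and $K_0-2\in L^1(\mathbb R_+)$. The power series of the logarithm shows that $K_2(x):=K_1(x)-\frac4{3x}\chi_{x>1}$ is non-negative and integrable.

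The map $\theta\mapsto\arg(g_0+ig_1)$ preserves the order of measurable functions with values in $[0,\pi/2]$. Its iterates from $\theta=0$ therefore increase to a fixed point. For $m>0$ this is a massive vacuum, since $W$ maps bounded functions to continuous ones.

For any massive vacuum, $Hu=m$ and $u$ is bounded below on $\Omega$. Writing $f=u\varphi$ we obtain
\begin{equation}\label{gsr}
\langle f,Hf\rangle=\int_\Omega\frac mu|f|^2+\frac\alpha{8\pi^2}\iint_{\Omega^2}\frac{u(p)u(p')}{|p-p'|^2}|\varphi(p)-\varphi(p')|^2\,dp\,dp' ,
\end{equation}
so $H\ge m$. Let $S(p)$ be Hermitian with $S^2\le1$. The energy per unit volume of the density matrix $(1-S)/2$ is a positive multiple of $\mathcal T(S):=-2\langle D_0,S\rangle-\langle S,WS\rangle$, see \cite{HLSo}. Since $H\s=D_0$,
\begin{equation}\label{square}
\mathcal T(S)-\mathcal T(\s)=\langle S-\s,H(S-\s)\rangle+\int_\Omega E\,\Tr_{\mathbb C^4}(1-S^2).
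\end{equation}
Hence $\s$ is a minimiser, and it is the only one if $m>0$.

Finally,
\begin{equation}\label{g1}
\frac{g_1(r)}r=1+\frac{2\alpha}{3\pi}\int_r^\La\frac{w(q)}q\,dq+\frac\alpha{2\pi}\int_0^{\La/r}K_2(x)w(rx)\,dx .
\end{equation}
As $w\le1$, we get $g_1\lesssim(1+\alpha)r\log(e\La/r)$. Since $g_0$ is bounded below, $w(q)/q$ is integrable and $w(0^+)=0$. By dominated convergence, $c=1+\frac{2\alpha}{3\pi}\int_0^\La w(q)\,dq/q$.
\end{proof}

For $Q\in\mathfrak S_2(\hl)$ we set $Q_k(p):=\wh Q(p,p-k)$. This function is supported in $\Omega_k:=\Omega\cap(\Omega+k)$. With $\WW Q:=\frac\alpha2\Pi R_Q\Pi$, we have $(\WW Q)_k=WQ_k$ on $\Omega_k$. For $Q=Q^*$ we define
\[
\cH(Q):=\Tr(EQ^2)-\Tr(Q\,\WW Q)=\int\langle Q_k,HQ_k\rangle\,dk\ge0 .
\]
For a state, $\Tr(\D Q^{\mathrm d})=\Tr(EQ^2)$, and therefore
\begin{equation}\label{G}
\cG(Q)=\cH(Q)+\frac\alpha2\ncc{\rho_Q-\nu}^2 .
\end{equation}

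The density is given by $\wh{\rho_Q}(k)=(2\pi)^{-3/2}\int\Tr_{\mathbb C^4}Q_k$. The off-diagonal part of $Q$ has fibres $\frac12(Q_k(p)-\s(p)Q_k(p)\s(p-k))$. If $Q$ is off-diagonal, then
\begin{equation}\label{jk}
\wh{\rho_Q}(k)=(2\pi)^{-3/2}\langle j_k,Q_k\rangle,\qquad j_k(p):=\tfrac12\big(1-\s(p)\s(p-k)\big)\chi_{\Omega_k}(p).
\end{equation}
The gradient of $W\s$ is in $L^2(\RR)$, so $\lVert j_k\rVert_2=O(|k|)$ for fixed parameters. As $Q^{\mathrm d}$ is trace-class, every state has $\rho_Q\in\mathcal C$. By the Kato-Seiler-Simon and Hardy inequalities, $B_Q$ is compact.

\begin{lem}\label{koop}
Let $Q=P-\PP$ be a state, and let $\phi$ be normalised, in $\ker P$ (upper sign) or in $\Ran P$ (lower sign). Then
\[
\EE(Q\pm|\phi\rangle\langle\phi|)=\EE(Q)\pm\langle\phi,D_Q\phi\rangle .
\]
Moreover $|\EN(N)-\EN(N-1)|\le M$ for all $N$.
\end{lem}

\begin{proof}
The identity holds because the direct and exchange energies of $|\phi\rangle\langle\phi|$ cancel. Take normalised $f_i\in\Ran\PPP$ with Fourier support in $\{|p|\le1/i\}$. They tend weakly to zero, so $Pf_i=Qf_i\to0$ and $B_Qf_i\to0$. The normalised vectors $\phi_i$ proportional to $(1-P)f_i$ then satisfy $\langle\phi_i,D_Q\phi_i\rangle\to M$. This gives $\EN(N)\le\EN(N-1)+M$. The other bound follows in the same way from $f_i\in\Ran\PP$.
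\end{proof}

\subsection{\emph{A priori} estimates}

\begin{lem}\label{largealpha}
If $\alpha\ge\alpha_1:=48\pi$, then $\mu\gtrsim\La$.
\end{lem}

\begin{proof}
Let $\sigma_p:=(u(p),w(p)\omega_p)\in\mathbb S^3$. The inequality $\mathcal T(\s)\le\mathcal T(\beta)$ gives the first bound in
\[
2\La\int_\Omega w\ge\frac\alpha{8\pi^2}\iint_{\Omega^2}\frac{|\sigma_p-\sigma_q|^2}{|p-q|^2}\,dp\,dq\ge\frac{\alpha\La}{12\pi}\int_\Omega w^2 .
\]
For the second we used $|p-q|\le2\La$ and $\int_\Omega w\omega=0$. By Jensen's inequality the mean of $w$ is at most $24\pi/\alpha\le1/2$. The mean of $u$ is then at least $1/2$, so $g_0\gtrsim\alpha\La$ on $\Omega$. By \eqref{g1}, $w\le g_1/g_0\lesssim(r/\La)\log(e\La/r)$. Hence $c\lesssim\alpha$ and $\mu=M/c\gtrsim\La$.
\end{proof}

\begin{remark}[Regime and units]\label{units}
From now on $\LL\ge\LL_0$ with $\LL_0$ large, so that $\alpha<\alpha_1$. Unless stated otherwise, we measure momenta in units of $\mu$ and energies in units of $M$. The cut-off is then $\La=e^{\LL}$. The coupling constant in $W$, $\WW$, $B_Q$ and $\cG$ becomes
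\[
a:=\alpha/c .
\]
The equations become $g_0=m/M+Wu$ and $g_1=r/c+W_1w$, with $g_0(0)=g_1'(0)=1$.
\end{remark}

We introduce the running velocity and the constant $z$:
\[
v(r):=\frac1c+\frac{2a}{3\pi}\log_+\frac{\La}{\jp r},\qquad z:=1+\log c .
\]
The function $v$ is non-increasing and $v\ge1/c\ge a/\alpha_1$. Consequently
\begin{equation}\label{slow}
a\lesssim v(r),\qquad v(r')\lesssim v(r)\Big(1+\log\frac{\jp r}{\jp{r'}}\Big)\quad\text{for }r'\le r .
\end{equation}

\begin{lem}\label{profile}
We have $v(0)=1+O(a)$ and $a\lesssim1/\LL$. For $r\le\La$,
\begin{gather}
|g_0(r)-1|\lesssim ar,\qquad|g_1(r)-rv(r)|\lesssim ar,\qquad g_0(r)\lesssim1,\label{p1}\\
w(r)\lesssim r,\qquad u(r)\lesssim\frac{1+\log\jp r}{\jp r},\qquad E(r)\asymp\jp rv(r),\qquad E(r)\ge1-Ca .\label{p2}
\end{gather}
Moreover $u(p)\asymp u(p')$ whenever $p,p'\in\Omega$ and $\jp p\asymp\jp{p'}$.
\end{lem}

\begin{proof}
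The first bound in \eqref{p1} follows from $K_0-2\in L^1$. In particular $g_0\ge1/2$ on $[0,r_0]$ for a universal $r_0\in(0,1]$.

\emph{The function $g_0$.} Let $J(r):=m/M+a\int_\Omega u(q)(r+|q|)^{-2}dq$. This function is non-increasing, it satisfies $J(tr)\ge t^{-2}J(r)$ for $t\ge1$, and $g_0\gtrsim J$. Let $S:=\sup g_0/J$, which is finite.

For $|p|=r$ we split the integral $Wu(p)$ at $|p-q|=\eta r$, with $\eta:=1/(6\alpha_1)$. In the outer region $r+|q|\le(1+2/\eta)|p-q|$, so that part is $O(J(r))$. In the inner region $u(q)\le c\,g_0(q)/|q|\le8cSJ(r)/r$, so that part is at most $\frac{8\alpha\eta}\pi SJ(r)\le\frac12SJ(r)$. Hence $S\lesssim1$ and $g_0\asymp J$. It follows that $g_0\lesssim J(0)\lesssim1$ and $J(1)\gtrsim J(r_0)\gtrsim1$. Thus $g_0(r)\asymp J(\jp r)$.

\emph{The function $g_1$.} Let $\tilde v(r):=\frac1c+\frac{2a}{3\pi}\int_r^\La w(q)\,dq/q$. Then $\tilde v(0)=1$, and \eqref{g1} gives $\tilde v\le g_1/r\le\tilde v+Ca$. So $g_1\lesssim r$. Since $g_0\ge1/2$ on $[0,r_0]$, we get $w\lesssim r$. Therefore
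\[
1\le\tilde v(r)+Ca(1+\log\jp r)\lesssim\tilde v(r)(1+\log\jp r).
\]
The bound on $u\le\min(1,g_0/g_1)$ follows. As $1-w\le u^2$, we obtain $\int_1^\La(1-w)\,dq/q\lesssim1$, whence $\tilde v=v+O(a)$. This proves \eqref{p1} and $v(0)=1+O(a)$. The latter implies $a\lesssim1/\LL$ if $\LL_0$ is large.

\emph{The function $E$.} Both $g_1/r$ and $v$ are at least $1/c\gtrsim a$, so they are comparable. With \eqref{slow} and the bounds on $g_0$, this gives $E\asymp\jp rv$. In particular $E\ge1$ beyond a universal radius, and below that radius $E\ge g_0\ge1-Ca$. The last assertion follows from $u\asymp J(\jp r)/(\jp rv(r))$.
\end{proof}

Lemma \ref{profile} gives $c\lesssim\LL$. Using also \eqref{slow} and $rv'=-2a/(3\pi)$ on $(1,\La)$, we obtain
\begin{equation}\label{ints}
E\gtrsim\jp r^{11/12},\qquad az\lesssim\eps^2,\qquad\frac{2a}{3\pi}\int_1^\La\frac{dr}{rv}=\log c+O(a),\qquad a^2\int_1^\La\frac{dr}{rv^2}\lesssim\alpha .
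\end{equation}

\begin{proof}[Proof of Proposition \ref{where}]
Here we use the original units. We have $E_0-W=|p|-(W-W_11)$, and the bracket is proportional to $\alpha$. Since $W_11\ge\frac{\alpha r}{2\pi}\int_0^1K_1$, Kato's inequality gives $\alpha_c>4/\pi$. Since $\langle1,(W-W_11)1\rangle>0$, we have $\alpha_c<\infty$. By the definition of $\alpha_c$,
\begin{equation}\label{alphac}
W-W_11\le\frac\alpha{\alpha_c}|p| .
\end{equation}

In a continuum limit, $m/\La\le M/\La\lesssim\LL e^{-\LL}\to0$. Moreover $E\le g_0+g_1\le CM+E_0$, so $H\ge0$ gives $(E_0-W)/\La\ge-o(1)$. By scaling, this forces $\limsup\alpha\le\alpha_c$.

Conversely, fix $\alpha<\alpha_c$ and $\La=1$. Apply the identity \eqref{square} with zero mass and with the massless solution $\al\cdot\omega$ as reference. Since $\s$ minimises $\mathcal T$ for the mass $m$, we get from \eqref{alphac} that $4(1-\alpha/\alpha_c)\int_\Omega|p|u^2\le8m\int_\Omega u$. So $u\to0$ in measure as $m\to0$, and $\mu\le M=m+\frac\alpha\pi\int_0^1u\,dr\to0$.
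\end{proof}

\section{The exchange term}\label{exch}

In this section $Q=Q^*\in\mathfrak S_2(\hl)$. We cannot bound $\Tr(EQ^2)$ by $\cH(Q)$, because $H$ may have a zero mode: if $m=0$, then $Hu=0$. We use the self-adjointness of $Q$ instead.

\begin{lem}\label{commut}
Let $X:=EQ-\WW Q$. Then
\[
\nhs{E^{-1/2}X}^2\le\cH(Q),\qquad\iint\frac{(E(p)-E(q))^2}{E(p)+E(q)}|\wh Q(p,q)|^2\,dp\,dq\le2\cH(Q).
\]
\end{lem}

\begin{proof}
From $0\le H\le E$ we get $HE^{-1}H\le H$. As $X_k=HQ_k$ on $\Omega_k$, this proves the first bound. For the second, note that $EQ-QE=X-X^*$. By the Cauchy-Schwarz inequality, the integrand is at most $|\wh X(p,q)|^2/E(p)+|\wh X(q,p)|^2/E(q)$.
\end{proof}

Combining this lemma with \eqref{gsr} gives the key estimate, which is proved in Appendix \ref{appA}.

\begin{pro}\label{rigid}
Define $\Theta(p,k)$ by
\[
\frac1{\Theta(p,k)}:=\frac{\jp p}{v(p)|k|^2}+\frac1{a\jp p}.
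\]
Then $\displaystyle\iint\Theta(p,k)|Q_k(p)|^2\,dp\,dk\lesssim\cH(Q)$.
\end{pro}

\begin{pro}\label{field}
If $\lVert Q\rVert\le1$, then $\lVert E^{-1}\WW Q\rVert\lesssim a+\sqrt{az\,\cH(Q)}$.
\end{pro}

\begin{proof}
We start from
\begin{equation}\label{transl}
\WW Q=\frac a{4\pi^2}\int\Pi e^{-i\ell\cdot x}Qe^{i\ell\cdot x}\Pi\,\frac{d\ell}{|\ell|^2}.
\end{equation}
For $i\ge0$ let $\chi_i$ be the projector onto $\{2^i\le\jp p<2^{i+1}\}$. In $\chi_i\WW Q$ we split the integral at $|\ell|=\ell_i:=2^{i/2}$.

The part $|\ell|\le\ell_i$ has norm at most $a\ell_i/\pi$. By \eqref{ints}, these parts contribute $O(a\sum_i2^{i/2}2^{-11i/12})=O(a)$ to $\lVert E^{-1}\WW Q\rVert$.

Let $S$ be the sum of the remaining parts. Put $h(k)^2:=\int\Theta(p,k)|Q_k(p)|^2dp$, so that $\lVert h\rVert_2^2\lesssim\cH(Q)$. For $p$ in the $i$-th shell, the Cauchy-Schwarz inequality gives
\[
|\wh S(p,p-k)|^2\lesssim a^2h(k)^2\int_{\ell_i<|\ell|\le2\La}\Big(\frac{\jp{p+\ell}}{v(p+\ell)|k|^2}+\frac1{a\jp{p+\ell}}\Big)\frac{d\ell}{|\ell|^4}.
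\]
By Newton's theorem, the average of $\jp{p+\ell}^{-1}$ over a sphere in $\ell$ is at most $\jp p^{-1}$. So the second term integrates to $O(a^{-1}\jp p^{-3/2})$.

For the first term, \eqref{slow} gives $\frac{\jp{p+\ell}}{v(p+\ell)}\lesssim\frac{\jp p}{v(p)}+\frac{|\ell|}{v(\ell)}$. By \eqref{ints}, its integral is at most a constant times
\[
\frac1{|k|^2}\Big(\frac{\jp p^{1/2}}{v(p)}+\frac za\Big)\lesssim\frac{z\jp p^{1/2}}{a|k|^2}.
\]
Altogether,
\[
E(p)^{-1}|\wh S(p,p-k)|\lesssim\sqrt{az}\,\Big(\jp p^{-2/3}\,\frac{h(k)}{|k|}+\jp p^{-5/3}h(k)\Big).
\]
In the bracket, the first term is the kernel of an operator of the form \eqref{kss}, with $\jp\cdot^{-2/3}\in L^6$ and $\wh\rho=|k|h$ up to a constant. The second is a Hilbert-Schmidt kernel. Both operators have norm $O(\lVert h\rVert_2)$, which ends the proof.
\end{proof}

\section{The linear response}\label{lin}

In this section we are in the situation of Theorem \ref{furry}, and $\LL$ is large. In our units $a\nu=z\nu_0$.

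\begin{lem}\label{coercive}
There is $t=t(\alpha_0)>0$ such that $W\le(1-t)E$.
\end{lem}

\begin{proof}
In the original units, a convex combination of \eqref{alphac} and Kato's inequality gives
\[
W\le(1-2t)W_11+\Big((1-2t)\frac{\alpha_0}{\alpha_c}+2t\,\frac{\pi\alpha_0}4\Big)|p|\le(1-2t)E_0
\]
if $t$ is small. In the units of Remark \ref{units}, \eqref{p2} gives $E_0-g_1=W_1(1-w)\le W(u^2)\lesssim a$. Hence $E_0\le(1+Ca)E$, and $a\to0$.
\end{proof}

Let $\mathfrak h_k$ be the space of matrix functions $F\in L^2(\Omega_k)$ with $\s(p)F(p)=-F(p)\s(p-k)$. It contains $j_k$. Put $E_k(p):=\frac12(E(p)+E(p-k))$, and let $H_k$ be the compression of $E_k-W$ to $\mathfrak h_k$. The kernel of $W$ is translation-invariant, so Lemma \ref{coercive} gives $tE_k\le H_k\le E_k$. We define the dielectric function
\[
\fe(k):=1+\frac a{4\pi^2|k|^2}\langle j_k,q_k\rangle,\qquad q_k:=H_k^{-1}j_k .
\]
The following proposition is proved in Appendix \ref{appB}.

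\begin{pro}\label{dielectric}
For each fixed $k\ne0$ we have $\fe(k)=1+\log c+O_k(\alpha)$, and $z/\fe(k)\to1$. For all $k\neq0$,
\[
z/\fe(k)\lesssim\jp k,\qquad\lVert\jp p^{1/4}q_k\rVert_2\lesssim|k|^{3/4}\jp k^2 .
\]
\end{pro}

We now define a potential $V_1$ and an off-diagonal operator $Q_1$ by
\begin{equation}\label{Q1}
\wh{V_1}(k):=-\frac{z}{\fe(k)}\,\wh{V_0}(k),\qquad(Q_1)_k:=-\frac12(2\pi)^{-3/2}\,\wh{V_1}(k)\,q_k .
\end{equation}
By \eqref{jk} and the definition of $\fe$, we have $V_1=a(\rho_{Q_1}-\nu)*|\cdot|^{-1}$. So \eqref{Q1} is the Euler-Lagrange equation of the strictly convex functional
\[
\int\langle Q_k,H_kQ_k\rangle\,dk+\frac a2\ncc{\rho_Q-\nu}^2
\]
on off-diagonal operators. This functional is invariant under $Q\mapsto Q^*$, hence $Q_1=Q_1^*$. On self-adjoint operators it equals the right side of \eqref{G}, which we still call $\cG$. We put $B_1:=\Pi V_1\Pi-2\WW Q_1$.

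\begin{lem}\label{response}
We have $a(\rho_{Q_1}-\nu)\to-\nu_0$ in $\mathcal C$ and $\lVert B_1+\Pi V_0\Pi\rVert\to0$. Moreover
\[
\nhs{\jp p^{1/4}Q_1}\lesssim1,\qquad\lVert E^{1/2}Q_1\rVert\lesssim1 .
\]
\end{lem}

\begin{proof}
Recall that $\wh{V_0}=4\pi\wh{\nu_0}/|k|^2$ with $\wh{\nu_0}$ of rapid decay. Proposition \ref{dielectric} and dominated convergence give the first limit, and also $\lVert V_1+V_0\rVert_\infty\to0$. The same proposition gives $\nhs{\jp p^{1/4}Q_1}\lesssim1$ and $\int\lVert(Q_1)_k\rVert_2\,dk\lesssim1$.

Split \eqref{transl} at $|\ell|=1$. The inner part has norm $O(a\lVert Q_1\rVert)$. The outer part has a kernel bounded by $Ca\lVert(Q_1)_{p-q}\rVert_2$. Hence $\lVert\WW Q_1\rVert\lesssim a$, which proves the second limit.

In operator form, \eqref{Q1} says that $EQ_1+Q_1E=-B_1^{\mathrm{od}}$, where $B_1^{\mathrm{od}}$ is the off-diagonal part of $B_1$. Thus $Q_1=-\int_0^\infty e^{-\tau E}B_1^{\mathrm{od}}e^{-\tau E}d\tau$. Since $E\ge1/2$, we get $\lVert E^{1/2}Q_1\rVert\lesssim\lVert B_1\rVert\int_0^\infty\tau^{-1/2}e^{-\tau/2}d\tau\lesssim1$.
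\end{proof}

The number $\cG(Q_1)$ may diverge in the limit. The next proposition shows that it gives the true energy up to a bounded error.

\begin{pro}\label{expansion}
For every state $Q$, with $Y:=Q-Q_1$,
\begin{equation}\label{lower}
\cG(Q)\ge\cG(Q_1)+\frac t2\Tr(EY^2)+\frac a2\ncc{\rho_Y}^2-C .
\end{equation}
Moreover, there is a state of charge zero with $\cG(Q)\le\cG(Q_1)+C$.
\end{pro}

\begin{proof}
We expand the quadratic functional \eqref{G} around $Q_1$. The linear term vanishes on the off-diagonal part of $Y$, and the diagonal part of $Y$ is $Q^{\mathrm d}$. Hence
\begin{equation}\label{exact}
\cG(Q)=\cG(Q_1)+\cH(Y)+\frac a2\ncc{\rho_Y}^2+\Tr(B_1Q^{\mathrm d}).
\end{equation}

\emph{Lower bound.} Let $b:=\Pi|V_0|\Pi+\lVert B_1+\Pi V_0\Pi\rVert$. Since $|Q^{\mathrm d}|=Q^2\le2Y^2+2Q_1^2$,
\[
|\Tr(B_1Q^{\mathrm d})|\le2\Tr(bY^2)+C .
\]
As $V_0$ vanishes at infinity, there is a fixed $R$ such that $2b\le\frac t4E+C\,\Pi\chi_{|x|\le R}\Pi$ for large $\LL$. For any $K$,
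\[
\chi_{|x|\le R}\le2\chi_{|p|\le K}\,\chi_{|x|\le R}\,\chi_{|p|\le K}+2\chi_{|p|>K}.
\]
By \eqref{ints} we can fix $K$ so that $2C\chi_{|p|>K}\le\frac t4E$. Thus $2b\le\frac t2E+F$, with $F\ge0$ and $\Tr F\lesssim1$. Now $\Tr(FY^2)\lesssim\lVert Y\rVert^2\lesssim1$, and $\cH(Y)\ge t\Tr(EY^2)$ by Lemma \ref{coercive}. This proves \eqref{lower}.

\emph{Upper bound.} Since $Q_1$ anticommutes with $\s$, we have $(\s-2Q_1)^2=1+4Q_1^2$. So
\[
P:=\tfrac12-\tfrac12(\s-2Q_1)(1+4Q_1^2)^{-1/2}
\]
is a projector. Replacing $Q_1$ by $\tau Q_1$ with $0\le\tau\le1$ shows that $Q=P-\PP$ has charge zero. A direct computation gives $|Y|=\frac12\big(\sqrt{1+4Q_1^2}-1\big)$, so $|Y|\le Q_1^2$ and $Y^2\le Q_1^4$. By Lemma \ref{response},
\[
\cH(Y)\le\Tr(EY^2)\le\lVert E^{1/2}Q_1\rVert^2\nhs{Q_1}^2\lesssim1 .
\]
The Hardy-Littlewood-Sobolev inequality and the embedding $\dot H^{1/4}\subset L^{12/5}$ give
\[
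\ncc{\rho_Y}\lesssim\lVert\rho_{Q_1^2}\rVert_{6/5}\lesssim\Tr(|p|^{1/2}Q_1^2)\lesssim1 .
\]
Finally $|\Tr(B_1Q^{\mathrm d})|\le\lVert B_1\rVert\Tr Q^2\lesssim1$, and we conclude with \eqref{exact}.
\end{proof}

\section{Proofs of Theorems \ref{trivial} and \ref{furry}}\label{proofs}

\subsection{Proof of Theorem \ref{trivial}}

We use the units of Remark \ref{units}. Part 1 restates $v(0)=1+O(a)$ and \eqref{p1}.

For part 2, the bounds \eqref{kss} and \eqref{ints} and Proposition \ref{field} give
\[
\lVert E^{-1}B_Q\rVert\lesssim a\ncc{\rho_Q-\nu}+a+\sqrt{az\,\cH(Q)} .
\]
By \eqref{G}, the right side is $O\big(\eps(1+\sqrt{\cG(Q)})\big)$.

In part 3, the upper bound follows from $\EN(0)\le0$ and Lemma \ref{koop}. For the lower bound, \eqref{G} shows that it suffices to prove
\begin{equation}\label{goal}
\cH(Q)\ge|N|\big(1-C\eps\sqrt{|N|}\big)
\end{equation}
for every state of charge $N\ne0$. We may assume that $\cH(Q)\le|N|$. Proposition \ref{field} then gives $\eta:=\lVert E^{-1}\WW Q\rVert\lesssim\eps\sqrt{|N|}$.

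By the definition of the index, there are $|N|$ orthonormal vectors $f_i$ with $Qf_i=\pm f_i$. Since $Q=E^{-1}X+E^{-1}\WW Q$, each of them satisfies $\lVert E^{-1}Xf_i\rVert\ge1-\eta$. Lemma \ref{commut} and \eqref{p2} yield
\[
|N|(1-\eta)_+^2\le\nhs{E^{-1}X}^2\le\frac{\cH(Q)}{1-Ca},
\]
which proves \eqref{goal}.

For the last assertion, the term $\frac\alpha2\ncc\nu^2/M$ equals $\frac a2\ncc{\nu_0}^2$, which tends to zero. \qed

\subsection{Proof of Theorem \ref{furry}}\label{pf2}

\paragraph{Part 1}
By Proposition \ref{expansion} and Lemma \ref{koop}, the state $Q$ satisfies $\cG(Q)\le\cG(Q_1)+O(1)$. Then \eqref{lower} gives
\[
\Tr(EY^2)+a\ncc{\rho_Y}^2=O(1).
\]
In particular $a\rho_Y\to0$ in $\mathcal C$. By Lemma \ref{response}, $a(\rho_Q-\nu)\to-\nu_0=-aZ_3\nu$ in $\mathcal C$, which is the first claim.

Hardy's inequality and operator monotonicity show that $|x|^{-\tau}|p|^{-\tau}$ is bounded for $0\le\tau\le1$. Hence
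\begin{equation}\label{hardy}
\lVert\jp p^{-2/3}W\jp p^{-1/3}\rVert\lesssim a .
\end{equation}
Applied to each fibre, this gives $\nhs{E^{-1}\WW Y}\lesssim a\nhs{E^{1/2}Y}\to0$. Now
\[
B_Q-B_1=a\,\Pi\big(\rho_Y*\tfrac1{|\cdot|}\big)\Pi-2\WW Y .
\]
So \eqref{kss} and Lemma \ref{response} give the second claim,
\begin{equation}\label{mf}
\lVert E^{-1}(B_Q+\Pi V_0\Pi)\rVert\to0 .
\end{equation}

\paragraph{Counting the levels of $D_Q$}
Let $Q$ be as in part 1, and let $\lambda\in(-1,1)$ not be an eigenvalue of $D_*-V_0$. We claim that, for large $\LL$,
\begin{equation}\label{count}
\ind(P_\lambda,\PP)=n(\lambda),\qquad P_\lambda:=\chi_{(-\infty,\lambda]}(D_Q).
\end{equation}
Extend $\D$ by $D_*$ and $B_Q$ by $0$ on $\hl^\perp$. For $\tau\in[0,1]$ put
\[
A_\tau:=(1-\tau)\D+\tau D_*,\qquad F_\tau:=(1-\tau)B_Q-\tau V_0 .
\]
The coefficients of $\beta$ and $\al\cdot\omega$ in $\D$ and $D_*$ are non-negative, and $E\lesssim|D_*|$. Hence $|A_\tau|\gtrsim E$ on $\Omega$, and $|A_\tau|\gtrsim\jp p^{11/12}$ everywhere. By Theorem \ref{trivial}, $A_\tau(p)\to D_*(p)$ locally uniformly in $p$.

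It follows that $(A_\tau-\lambda)^{-1}\to(D_*-\lambda)^{-1}$ in norm and that $\lVert(A_\tau-\lambda)^{-1}E\Pi\rVert=O(1)$. Since $\jp p^{-1/2}V_0$ is compact, we also have $\lVert\jp p^{-1/2}(V_0-\Pi V_0\Pi)\rVert\to0$. Together with \eqref{mf}, this shows that
\[
1+(A_\tau-\lambda)^{-1}F_\tau\longrightarrow1-(D_*-\lambda)^{-1}V_0
\]
in norm, uniformly in $\tau$. The limit is invertible by the Fredholm alternative. So for large $\LL$, the number $\lambda$ is in the resolvent set of $A_\tau$ and of $A_\tau+F_\tau$ for all $\tau$.

For a bounded perturbation $F$, the Cauchy formula reads
\[
\chi_{(-\infty,\lambda)}(A+F)-\chi_{(-\infty,\lambda)}(A)=\frac1{2\pi}\int_{\mathbb R}(A-\lambda+i\eta)^{-1}F(A+F-\lambda+i\eta)^{-1}d\eta .
\]
It shows that the projectors $\chi_{(-\infty,\lambda)}(A_\tau+F_\tau)$ and $\chi_{(-\infty,\lambda)}(A_\tau)$ are norm-continuous in $\tau$ and have a compact difference. Their index is therefore constant. Its values at $\tau=0$ and $\tau=1$ are the two sides of \eqref{count}.

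\paragraph{Part 2}
We first bound the limit superior by $\lambda_N$. If $\lambda_N=1$, this follows from Lemma \ref{koop}. Otherwise take $\lambda\in(\lambda_N,1)$ which is not an eigenvalue of $D_*-V_0$, so that $n(\lambda)\ge N$. Let $Q=P-\PP$ have charge $N-1$ and energy $\EN(N-1)+o(1)$.

By \eqref{count}, $\ind(P_\lambda,P)\ge1$. So there is a normalised $\phi\in\Ran P_\lambda\cap\ker P$, and it satisfies $\langle\phi,D_Q\phi\rangle\le\lambda$. Lemma \ref{koop} gives $\EN(N)\le\EN(N-1)+\lambda+o(1)$. We then let $\lambda\downarrow\lambda_N$.

For the limit inferior we may likewise assume that $\lambda_N>-1$. Take $\lambda\in(-1,\lambda_N)$ which is not an eigenvalue, so that $n(\lambda)\le N-1$. Let $Q$ have charge $N$ and energy $\EN(N)+o(1)$. Now $\ind(P,P_\lambda)\ge1$, so there is a normalised $\phi\in\Ran P\cap\ker P_\lambda$. Removing it gives $\EN(N-1)\le\EN(N)-\lambda+o(1)$. We let $\lambda\uparrow\lambda_N$. \qed

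\appendix

\section{Proof of Proposition \ref{rigid}}\label{appA}

\paragraph{Preliminaries}
Let $G(r):=\int_0^rv$ and $\bar E:=\sqrt{1+G^2}$. Since $G(r)=rv(r)+O(ar)$, \eqref{p1} gives $|E-\bar E|\lesssim ar$ on $\Omega$. We extend $E$ by $\bar E$ outside $\Omega$. Then $E\asymp\jp rv(r)$ on all of $\RR$. As $G$ is concave and $G(0)=0$,
\begin{equation}\label{lip}
|\bar E(p)-\bar E(p-k)|\le\frac{G(|p|)}{|p|}\,|k|\lesssim v(p)|k| .
\end{equation}
By \eqref{slow} we can fix a universal $\delta\in(0,\frac1{16}]$ such that
\begin{equation}\label{double}
\jp{p}\le16\,\delta\jp{p'}\quad\Longrightarrow\quad E(p)\le\tfrac12E(p').
\end{equation}
We take $\LL_0$ so large that $\La\ge1/\delta$.

Fix $k\ne0$ and write $f:=Q_k=u\varphi$ on $\Omega$. Put $\Delta(p):=|E(p)-E(p-k)|$ and
\[
\mathfrak d:=a\iint_{\Omega^2}\frac{u(p)u(p')}{|p-p'|^2}|\varphi(p)-\varphi(p')|^2dp\,dp',\qquad
\mathfrak c:=\int_\Omega\frac{\Delta(p)^2|f(p)|^2}{E(p)+E(p-k)}\,dp .
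\]
By \eqref{gsr} and Lemma \ref{commut}, $\int(\mathfrak d+\mathfrak c)\,dk\lesssim\cH(Q)$. It therefore suffices to prove that
\begin{equation}\label{fibre}
\int_\Omega\Theta(p,k)|f(p)|^2dp\lesssim\mathfrak d+\mathfrak c .
\end{equation}

Let $\varrho_i:=2^i/\delta$. We cut $\Omega$ into $S_0:=\{|p|\le\varrho_0\}$ and the non-empty sets $S_i:=\Omega\cap\{\varrho_{i-1}<|p|\le\varrho_i\}$, $i\ge1$. We also define
\[
T_i:=\{\delta\varrho_i\le|p|\le\varrho_i/4\}\subset\Omega .
\]
These annuli have bounded overlap. Fix $i$, and write $\varrho=\varrho_i$ and $v=v(\varrho)$. On $S_i\cup T_i$ we have $\jp p\asymp\varrho$ and $v(p)\asymp v$.

\paragraph{The case $|k|\ge\varrho/\delta$}
For $p\in S_i$, \eqref{double} gives $E(p-k)\ge2E(p)$. The weight in $\mathfrak c$ is then at least $E(p-k)/6\gtrsim\varrho v\gtrsim a\varrho\gtrsim\Theta(p,k)$. So these shells contribute $O(\mathfrak c)$ to \eqref{fibre}.

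\paragraph{The case $|k|<\varrho/\delta$}
We first show that
\begin{equation}\label{Delta}
\sup_{T_i}\Delta\lesssim v|k|+a\varrho,\qquad\int_{T_i}\Delta^2\gtrsim\varrho^3v^2|k|^2 .
\end{equation}
The first bound follows from \eqref{lip} and $|E-\bar E|\lesssim ar$.

For the second, let
\[
U:=\{p:\ \delta\varrho\le|p|\le2\delta\varrho,\ p\cdot k\le0\},\qquad n:=\Big\lceil\frac{\varrho}{8|k|}\Big\rceil\lesssim\frac\varrho{|k|}.
\]
For $p\in U$, the points $p-lk$ with $0\le l<n$ lie in $T_i$, while $|p-nk|\ge\varrho/8$. By \eqref{double},
\[
\sum_{l=0}^{n-1}\Delta(p-lk)\ge E(p-nk)-E(p)\ge\tfrac12E(p-nk)\gtrsim\varrho v .
\]
Integrating over $U$ gives $n\int_{T_i}\Delta\gtrsim\varrho^4v$. The Cauchy-Schwarz inequality then proves \eqref{Delta}.

For $p\in S_i$ and $p'\in T_i$, Lemma \ref{profile} gives $u(p)\asymp u(p')$. Therefore
\[
|f(p)|^2\lesssim u(p)u(p')|\varphi(p)-\varphi(p')|^2+|f(p')|^2 .
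\]
We multiply by $\Delta(p')^2$ and integrate over $S_i\times T_i$. There $|p-p'|\lesssim\varrho$ and $E(p')+E(p'-k)\lesssim\varrho v$. Let $\mathfrak d_i$ be the part of $\mathfrak d$ coming from $S_i\times T_i$, and $\mathfrak c_i$ the part of $\mathfrak c$ coming from $T_i$. By \eqref{Delta},
\[
\varrho^3v^2|k|^2\int_{S_i}|f|^2\lesssim(v|k|+a\varrho)^2\,\frac{\varrho^2}a\,\mathfrak d_i+\varrho^4v\,\mathfrak c_i .
\]
Since $a\lesssim v$, this yields
\[
\int_{S_i}|f|^2\lesssim\Big(\frac1{a\varrho}+\frac\varrho{v|k|^2}\Big)(\mathfrak d_i+\mathfrak c_i).
\]
The bracket is comparable to $1/\Theta(p,k)$ on $S_i$. Summing over $i$ proves \eqref{fibre}. \qed

\section{Proof of Proposition \ref{dielectric}}\label{appB}

We write $q=p-k$ and $\{k\}:=|k|^{3/4}\jp k^2$.

\paragraph{Bounds on $j_k$}
On $\Omega_k$ we have $|j_k(p)|^2=|\sigma_p-\sigma_q|^2$, with $\sigma$ as in the proof of Lemma \ref{largealpha}. That is,
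\begin{equation}\label{jsplit}
|j_k(p)|^2=w(p)w(q)|\omega_p-\omega_q|^2+4\sin^2\frac{\theta(p)-\theta(q)}2 .
\end{equation}
The identity $|p||q||\omega_p-\omega_q|^2=|k|^2-(|p|-|q|)^2$ and \eqref{p2} show that the first term is $O\big(|k|^2/(\jp p\jp q)\big)$.

For the second term, let $\Gamma_k(x):=\big||x|^{-2}-|x-k|^{-2}\big|$. Its norm in $L^{12/11}(\RR)$ is $C|k|^{3/4}$, and $\int_{|x|\le2\La}\Gamma_k\lesssim|k|\log(e+\La/|k|)$. As $\lVert u\rVert_{12}\lesssim1$ and $a\log\La\lesssim1$, we deduce
\[
|g_0(p)-g_0(q)|\lesssim a|k|^{3/4},\qquad|g_1(p)-g_1(q)|\lesssim|k|^{3/4}\jp k^{1/4}.
\]
Next,
\[
E(q)\sin(\theta(p)-\theta(q))=w(p)\big(g_0(q)-g_0(p)\big)-u(p)\big(g_1(q)-g_1(p)\big),
\]
and $E(p)\lesssim\jp kE(q)$. With \eqref{slow} and \eqref{p2}, this gives
\begin{equation}\label{jbound}
|\theta(p)-\theta(q)|\lesssim\{k\}\,\frac{a+u(p)}{E(p)},\qquad|j_k(p)|\lesssim\frac{\{k\}}{\jp p}.
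\end{equation}

\paragraph{The bound on $q_k$}
We have $E_k\ge E/2$ and $H_k\ge tE_k$. By \eqref{jbound} and \eqref{ints},
\[
\lVert E_k^{1/2}q_k\rVert_2\le t^{-1}\lVert E_k^{-1/2}j_k\rVert_2\lesssim\{k\}\sqrt{z/a}.
\]
The equation $H_kq_k=j_k$ implies the pointwise bound $E_k|q_k|\le|j_k|+|Wq_k|$. We now use $\jp p^{1/4}/E_k\lesssim\jp p^{-2/3}$ and \eqref{hardy}:
\[
\lVert\jp p^{1/4}q_k\rVert_2\lesssim\lVert\jp p^{-2/3}j_k\rVert_2+a\lVert E_k^{1/2}q_k\rVert_2\lesssim\{k\}\big(1+\sqrt{az}\big)\lesssim\{k\}.
\]

\paragraph{Asymptotics for fixed $k$}
If $0\le T\le1-t$, then $1\le(1-T)^{-1}\le1+T/t$. We apply this to $T=1-E_k^{-1/2}H_kE_k^{-1/2}$ and use Kato's inequality:
\begin{equation}\label{ladder}
0\le\langle j_k,q_k\rangle-\int\frac{|j_k|^2}{E_k}\le\frac{\pi a}{4t}\int\frac{|p||j_k|^2}{E_k^2}.
\end{equation}
By \eqref{jbound} and \eqref{ints}, the right side contributes $O_k(\alpha)$ to $\fe(k)$. The second term of \eqref{jsplit} contributes
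\[
O_k\Big(a\int_\Omega\frac{(a+u)^2}{E^3}\Big)=O_k\Big(a+a^3\int_1^\La\frac{dr}{rv^3}\Big)=O_k(\alpha).
\]

It remains to treat the first term of \eqref{jsplit}. For $2\jp k\le r=|p|\le\La-|k|$, Lemma \ref{profile} gives
\[
\frac{w(p)w(q)|\omega_p-\omega_q|^2}{E_k(p)}=\frac1{r^3v(r)}\Big(|\omega_p\times k|^2+O_k\Big(\frac1r+\frac a{v(r)}\Big)\Big).
\]
By \eqref{ints}, the error terms and the remaining values of $r$ contribute $O_k(\alpha)$. The integral of $|\omega\times k|^2$ over the unit sphere is $\frac{8\pi}3|k|^2$. Hence
\[
\fe(k)=1+\frac{2a}{3\pi}\int_1^\La\frac{dr}{rv}+O_k(\alpha)=1+\log c+O_k(\alpha).
\]
Since $c\ge1+\frac{\alpha}{3\pi}\LL$ for large $\LL$ and $\alpha$ is bounded, we have $\alpha/z\to0$. Thus $z/\fe(k)\to1$.

\paragraph{The lower bound on $\fe$}
On the region $4\jp k\le r\le\La/2$ we have $w(p)w(q)\gtrsim1$, $E_k\lesssim rv$ and $|\omega_p-\omega_q|\ge|\omega_p\times k|/|q|$. So the left inequality in \eqref{ladder} gives
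\[
a\int_{4\jp k}^{\La/2}\frac{dr}{rv}\lesssim\fe(k),
\]
where the integral is zero if the region is empty. The rest of $[1,\La]$ contributes at most $\alpha\log(8\jp k)$ to $a\int_1^\La dr/(rv)$. By \eqref{ints} we conclude that $z\lesssim\fe(k)+\log(8\jp k)\lesssim\jp k\,\fe(k)$. \qed

\end{document}
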